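\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sth}{\mathbb{S}^3}

\title[Flat fully augmented links and their complements]{A short proof that flat fully augmented links are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Millichap and Trapp proved that flat fully augmented links with homeomorphic complements are isotopic. We give a short proof of their theorem that requires no classification of thrice-punctured spheres. The knot circles of such a link form a spanning tree in a graph built from the reflection surface. When two links give different trees in the same graph, half of the complement is the exterior of a spatial graph, and a mirror symmetry of that graph exchanges the trees.
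\end{abstract}

\maketitle

\section{Introduction}

We call two links in $\Sth$ \textbf{equivalent} when an orientation-preserving homeomorphism of $\Sth$ carries one onto the other or, what is the same, when they are ambient isotopic. Equivalent links have homeomorphic complements. For knots, Gordon and Luecke \cite{GL} proved the converse up to mirror image, whereas Whitehead \cite{Wh} found infinitely many links sharing one complement. Mangum and Stanford \cite{MS} asked for classes of links within which the converse holds, and studied the Brunnian links with vanishing linking numbers as such a class.

A \textbf{flat fully augmented link} (flat FAL) is a hyperbolic link obtained from a link diagram by encircling each twist region with an unknot and then erasing the crossings of every twist region. Zevenbergen \cite{Ze} showed that the complement distinguishes a fully augmented pretzel link from other fully augmented links. Millichap and Trapp \cite{MT} then settled the question for all flat FALs.

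\begin{thm}[Millichap--Trapp]\label{thm:main}
Two flat FALs are isotopic in $\Sth$ if and only if their complements are homeomorphic.
\end{thm}

The proof in \cite{MT} relies on the classification of thrice-punctured spheres and separating pairs in \cite{MRSTZ}, on Yoshida's analysis of intersecting thrice-punctured spheres \cite{Yo}, on a volume bound from \cite{Pu}, and on the existence of a distinguished crossing disk \cite{HMW}. It proceeds through a classification of complements with several reflection surfaces, a study of nested separating quadruples of spheres, and a calculation with Dehn twists. The proof given here uses none of these. Apart from standard facts of three-dimensional topology, it needs only Mostow--Prasad rigidity and the basic geometry recalled in Proposition \ref{prop:geometry}.

The argument rests on the following trichotomy. The reflection surface of a flat FAL is the part of the projection sphere lying in the complement. We write $P_3$ for the flat FAL whose three knot circles bound disjoint disks in that sphere and are joined in pairs by three crossing circles.

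\begin{thm}\label{thm:three}
Let $\A$ and $\A'$ be flat FALs whose complements have been identified by an isometry. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The two links have the same meridian at every cusp.
\item Both links are equivalent to $P_3$.
\item The links have the same reflection surface, and it has components $u\ne w$ such that the knot circles of $\A$ are exactly the cusps met by $u$, and those of $\A'$ are exactly the cusps met by $w$.
\end{enumerate}
\end{thm}

In the first two cases the links are plainly equivalent. In the third we shall see that $u$ and $w$ are mirror images in a suitable picture of half of the complement.

Several ideas come from \cite{MT}: the division into cases according to the reflection surfaces, the use of rectangular cusps, the recognition of case (iii), which corresponds to their signature links and full-swaps, and the use of primeness to exclude further components in that case. Lemmas \ref{lem:rect}, \ref{lem:crossed} and \ref{lem:disjoint} below are close to their Lemmas 3.1, 3.7 and 5.2, and are proved here from scratch. The new ingredients are the direct treatment of distinct reflection surfaces, the comparison of two spanning trees, and the mirror symmetry that replaces the Dehn twists. Trees of the kind that arise are known in graph theory as tree $2$-spanners \cite{CC}. Spatial graph exteriors with marked meridians are studied in \cite{HHMP}, and flat FALs built from plane graphs appear in \cite{Ag}. We use no results from these three papers. We do not reprove the further theorems of \cite{MT} on the number of reflection surfaces and on symmetry groups.

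Section \ref{sec:prelim} collects the background, and Section \ref{sec:distinct} treats distinct reflection surfaces. Section \ref{sec:common} turns to a common reflection surface and introduces the two trees. The mirror symmetry is constructed in Section \ref{sec:signature}, and both theorems are proved in Section \ref{sec:proof}.

\section{Diagrams, cusps and totally geodesic surfaces}\label{sec:prelim}

Let $\A$ be a flat FAL with projection sphere $S$, and let $\iota$ be the reflection in $S$. The components of $\A$ are of two kinds. The \textbf{knot circles} are disjoint simple closed curves in $S$. The \textbf{crossing circles} bound disjoint, thin, $\iota$-invariant \textbf{crossing disks} perpendicular to $S$; we fix one such disk for each crossing circle, as given by the diagram. A crossing disk meets $S$ in a segment, its \textbf{trace}, which crosses the knot circles in two points. The part of the trace between these points is the \textbf{crossing arc}. The union of the knot circles and traces is the \textbf{shadow} of $\A$.

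Put $M=\Sth\setminus\A$. The fixed set $R=S\setminus\A$ of $\iota$ in $M$ is the \textbf{reflection surface}, and its components are the \textbf{regions}. We use the same name for a component of $\A$ and for its cusp. Cusp tori are horospherical, and are chosen so far out that the surfaces under discussion enter the cusp neighborhoods only in their ends. Removing these neighborhoods from $M$ leaves the exterior $E$.

A hyperbolic thrice-punctured sphere has six complete simple geodesics, none of them closed. Three of them, the \textbf{seams}, join distinct ends. Each of the others runs from one end back to itself and separates the remaining two ends. The next statement comes from the polyhedral decomposition of Agol and Thurston \cite[Appendix]{La}; see \cite[Theorem 2.2 and Lemma 2.3]{FP} and \cite[Lemma 2.1]{Pu}.

\begin{prop}\label{prop:geometry}
The manifold $M$ has a complete hyperbolic metric of finite volume in which $\iota$ is an isometry and the following hold.
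\begin{enumerate}[label=(\roman*)]
\item The surface $R$ is totally geodesic. Each crossing disk is a totally geodesic thrice-punctured sphere that meets $R$ orthogonally in its three seams.
\item On the cusp torus of a knot circle, $R$ cuts out two longitudes and the crossing disks cut out meridians. On that of a crossing circle, $R$ cuts out two meridians and its crossing disk cuts out one longitude. In particular, meridian and longitude are orthogonal.
\end{enumerate}
\end{prop}

A horocycle in $\mathbb{H}^3$ lies in only one plane. Hence two connected totally geodesic surfaces that cut out the same curve on a cusp torus are equal. Distinct ones are transverse, and meet in disjoint simple geodesics.

Let $G$ be the graph with a vertex for each knot circle and an edge for each crossing circle, joining the knot circles on which its crossing arc ends. Loops and multiple edges are allowed.

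\begin{lem}\label{lem:prime}
The graph $G$ is connected and has no bridge. Moreover, if a simple closed curve in $S$ meets the shadow only in two transverse points of a knot circle, then one of its sides contains neither a whole knot circle nor a whole trace.
\end{lem}

\begin{proof}
If $G$ were disconnected, a simple closed curve missing the shadow would have a knot circle on each side. If $G$ had a bridge, there would be such a curve meeting the shadow in a single point of a crossing arc. In these cases, and also if the last assertion failed, the sphere perpendicular to $S$ along the curve would meet $\A$ in zero or two points and would have a whole component of $\A$ on each side. This gives an essential sphere or an essential meridional annulus in $E$, contrary to hyperbolicity.
\end{proof}

For the rest of the paper, $\A$ and $\A'$ are flat FALs with homeomorphic complements. By Mostow--Prasad rigidity the complements are isometric, and we use an isometry to identify them with a single manifold $M$. Primed symbols refer to $\A'$. Thus each cusp torus carries two meridians $\mu,\mu'$ and two longitudes $\lambda,\lambda'$, all regarded as unoriented slopes.

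\begin{lem}\label{lem:extend}
If some homeomorphism of $E$ takes the meridians of $\A$ to those of $\A'$, then the links are isotopic.
\end{lem}

\begin{proof}
The homeomorphism extends over the filling solid tori to a homeomorphism $(\Sth,\A)\to(\Sth,\A')$. Composing with $\iota'$ if necessary, we may assume that it preserves orientation.
\end{proof}

\begin{lem}\label{lem:rect}
At every cusp, $\{\mu,\lambda\}=\{\mu',\lambda'\}$.
\end{lem}

\begin{proof}
Both pairs give orthogonal bases of the cusp lattice. Since $|pa+qb|^2=p^2|a|^2+q^2|b|^2$ for an orthogonal basis $a,b$, a shortest nonzero vector belongs to every orthogonal basis, up to sign. It determines the other basis vector up to sign.
\end{proof}

On a given cusp torus, the curves of $R$ and $R'$ are therefore either parallel or orthogonal. We call the cusp \textbf{parallel} or \textbf{crossed} accordingly.

\section{Distinct reflection surfaces}\label{sec:distinct}

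In this section we show that if $R\ne R'$, then the meridians can disagree only for the link $P_3$.

Call a cusp \textbf{null} if some slope on its torus is null-homologous in $M$, and \textbf{ordinary} otherwise. A cusp is null exactly when the corresponding component has linking number zero with every other component, and then its longitude is the only null-homologous slope. So $\lambda=\lambda'$, and hence $\mu=\mu'$, at every null cusp.

A crossing circle that is a loop of $G$ is null, since a knot circle passes through its disk in two opposite directions. Any other crossing circle has linking number $\pm1$ with two knot circles. As $G$ is connected, either $\A$ has a single knot circle and all cusps are null, or the null cusps are exactly the loops of $G$. The same is true of $\A'$. Call a crossing disk \textbf{ordinary} if its crossing circle is. The ends of an ordinary disk lie in three distinct ordinary cusps, and each ordinary cusp meets an ordinary disk of each link.

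\begin{lem}\label{lem:crossed}
Suppose $R\ne R'$. Then every ordinary cusp is crossed, every ordinary disk of $\A'$ is a component of $R$, and every ordinary disk of $\A$ is a component of $R'$.
\end{lem}

\begin{proof}
Let $T$ be the torus of an ordinary cusp, and let $D$ be an ordinary disk of $\A$ that meets it. Suppose the cusp is parallel. Then the curve $D\cap T$ is orthogonal to both $R$ and $R'$, so each of $\iota$ and $\iota'$ maps it to itself, reversing its direction. Each reflection therefore preserves $D$ and reverses its orientation. Each also preserves every cusp, and hence every end of $D$. Thus $\iota\iota'$ is the identity on $D$. Since $\iota\iota'$ preserves the orientation of $M$, it is the identity, and $R=R'$. This contradiction shows that the cusp is crossed.

Now let $D'$ be an ordinary disk of $\A'$, let $T$ be a cusp torus that it meets, and choose $D$ as above. The curves $D\cap T$ and $D'\cap T$ are a meridian and a longitude, so they meet in exactly one point. The geodesic of $D\cap D'$ through that point has only one end in this cusp. It is therefore a seam of $D$, and lies in $R$. It follows that $D'\cap T$ meets a curve of $R\cap T$. These curves are parallel, so they coincide, and $D'$ is a component of $R$. The last assertion follows by symmetry.
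\end{proof}

\begin{prop}\label{prop:distinct}
If $R\ne R'$, then either $\mu=\mu'$ at every cusp, or both links are equivalent to $P_3$.
\end{prop}

\begin{proof}
We may assume that some cusp is ordinary, so that each link has at least two knot circles. The surface $R'$ meets each cusp torus in two curves, so by Lemma \ref{lem:crossed} each knot circle of $\A$ meets at most two ordinary disks of $\A$. By Lemma \ref{lem:prime}, deleting the loops from $G$ leaves a cycle. Let its vertices and edges be $K_1,C_1,\dots,K_k,C_k$, in cyclic order. The same reasoning applies to $\A'$, and its cycle also has length $k$, because there are $2k$ ordinary cusps.

The rest of the cycle is connected and misses $K_i$, so it lies on one side of $K_i$. Hence the $K_i$ bound disjoint disks in $S$, and $R$ has $k+1$ regions. The region $u$ outside the disks contains all the ordinary crossing arcs, and its ordinary ends are $K_1,\dots,K_k$. The region $v_i$ inside $K_i$ has ordinary ends $K_i$, $C_{i-1}$ and $C_i$. By Lemma \ref{lem:crossed}, $k$ of these regions are the ordinary disks of $\A'$.

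Suppose first that those disks are $v_1,\dots,v_k$. Then $K_i$ meets one of them and $C_i$ meets two. So $K_i$ is a crossing circle of $\A'$ and $C_i$ is a knot circle of $\A'$. By Proposition \ref{prop:geometry}(ii), the slope of $v_i$ at $K_i$ equals both $\lambda$ and $\lambda'$, and its slope at $C_i$ equals both $\mu$ and $\mu'$. The meridians thus agree at every cusp.

Otherwise $u$ is an ordinary disk of $\A'$. Then $k=3$ and $u$ has no null ends. The arc of a null crossing circle cannot lie in $v_i$, since that circle would puncture $u$. Nor can it lie in $u$, where it would be a geodesic from some $K_i$ to itself, separating the other two knot circles and so meeting the crossing arc between them. There are therefore no null cusps, and both diagrams are that of $P_3$.
\end{proof}

\section{A common reflection surface}\label{sec:common}

From now on we assume that $R=R'$. Every cusp is then parallel, and $\mu=\mu'$ exactly at the cusps that are knot circles of both links or crossing circles of both. This section describes how the two sets of knot circles can differ.

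\begin{df}
The \textbf{region graph} $\Theta$ has a vertex for each region of $R$ and an edge for each cusp of $M$. The edge joins the regions containing the two curves that $R$ cuts out on the cusp torus. We write $\tau$ and $\tau'$ for the subgraphs formed by the knot circles of $\A$ and of $\A'$.
\end{df}

The graph $\Theta$ depends only on $M$ and $R$. The subgraph $\tau$ is dual to a family of disjoint circles in a sphere, so it is a spanning tree. If a crossing arc lies in the region $x$ and ends on the knot circles $xy$ and $xz$, then its crossing circle punctures $y$ and $z$, and so is an edge from $y$ to $z$. It is a loop when the two knot circles are the same.

\begin{lem}\label{lem:tree}
The tree $\tau$ has the following properties, and so does $\tau'$.
\begin{enumerate}[label=(\roman*)]
\item An edge of $\Theta$ outside $\tau$ is a loop or joins vertices at distance exactly two in $\tau$. In particular, no other edge has the same endpoints as an edge of $\tau$.
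\item If $uv$ is an edge of $\tau$ and $v$ is not a leaf of $\tau$, then $\tau$ has an edge $vz$ with $z\ne u$ such that $z$ is adjacent to $u$ in $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) was just observed. For (ii), take a simple path in $G$ from the knot circle $uv$ to another knot circle bordering $v$. The path does not return to $uv$, so its first crossing arc lies in $v$. That arc ends on a knot circle $vz$ with $z\ne u$, and its crossing circle joins $u$ to $z$.
\end{proof}

\begin{lem}\label{lem:twotrees}
If $\tau\ne\tau'$, then there are an edge $uw$ common to both trees and a component $\Gamma$ of $\Theta\setminus\{u,w\}$ with the following property. Every vertex of $\Gamma$ is a leaf of $\tau$ attached to $u$, and a leaf of $\tau'$ attached to $w$.
\end{lem}

\begin{proof}
Choose an edge of $\tau$ that is not in $\tau'$. Its endpoints have a common neighbor $w$ in $\tau'$. By Lemma \ref{lem:tree}(i), their distances from $w$ in $\tau$ are each $1$ or $2$, and these distances differ by one. Let $u$ be the nearer endpoint. Then $uw$ belongs to both trees. Call a vertex $v\ne u,w$ \textbf{moved} if it is adjacent to $u$ in $\tau$ and to $w$ in $\tau'$. The other endpoint of the chosen edge is moved.

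Suppose a moved vertex $v$ is not a leaf of $\tau$. Lemma \ref{lem:tree}(ii) gives a path $w,u,v,z$ in $\tau$ with $z$ adjacent to $u$ in $\Theta$. In the tree $\tau'$, the vertex $z$ is then within distance two of both ends of the path $u,w,v$. This forces $z$ to be adjacent to $w$. But $z$ and $w$ are at distance three in $\tau$, contrary to Lemma \ref{lem:tree}(i). So $v$ is a leaf of $\tau$ and, by symmetry, of $\tau'$.

An edge from $v$ to a vertex $y\ne u,v,w$ therefore lies in neither tree. Hence $y$ is at distance two from the leaf $v$ in each tree, which says that $y$ is moved. We may take $\Gamma$ to be any component of $\Theta\setminus\{u,w\}$ containing a moved vertex.
\end{proof}

We shall need one more geometric fact.

\begin{lem}\label{lem:disjoint}
A crossing disk of $\A$ and a crossing disk of $\A'$ are equal or disjoint.
\end{lem}

\begin{proof}
Suppose they are distinct and meet. Their intersection contains a simple geodesic, which must run out a cusp, so their curves on some cusp torus meet. Both curves are orthogonal to $R$. They therefore coincide, and the disks are equal after all.
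\end{proof}

\section{Signature pairs and a mirror symmetry}\label{sec:signature}

This section deals with case (iii) of Theorem \ref{thm:three}. We adapt the name for it from \cite{MT}.

\begin{df}
The trees $\tau,\tau'$ form a \textbf{signature pair} if $\Theta$ has vertices $u\ne w$ such that $\tau$ consists of all the edges at $u$, and $\tau'$ consists of all the edges at $w$.
\end{df}

\begin{prop}\label{prop:mirror}
If $\tau,\tau'$ form a signature pair, then $\A$ and $\A'$ are isotopic.
\end{prop}

\begin{proof}
We work in the diagram of $\A$. Since $\tau$ is a star, the knot circles bound disjoint disks in $S$, one for each vertex other than $u$. A crossing arc inside one of these disks would give a loop at $u$, so all crossing arcs lie in $u$. Shrinking each disk to a point therefore draws the graph $G=\Theta\setminus\{u\}$ in $S$. The edges of $G$ at $w$ belong to $\tau'$, so they form a star. We may thus take the drawing to be polygonal in the plane $z=0$ of $\mathbb{R}^3$, with $w$ at the origin and the edges at $w$ straight. Place $u$ at $(0,0,-1)$ and join it to every other vertex by a straight segment. This embeds $\Theta$ in $\Sth$.

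Let $H$ be the half of $E$ above $S$. It meets the cusp torus of each edge $e$ in an annulus $A_e$, and $E$ is the double of $H$ along $H\cap R$. We claim that $H$ is homeomorphic to the exterior of the embedded graph $\Theta$, with $A_e$ the annulus around the edge $e$. Indeed, $H$ is the upper ball with a tunnel drilled over each crossing arc, the feet of the tunnel lying in the disks at the ends of the arc. The annulus of a crossing circle is the wall of its tunnel, and that of a knot circle may be viewed as a collar of the circle in $S$. Push each disk upward, carrying the feet of the tunnels along, so that it becomes the top of a column whose side is that collar. The complement of $H$ now consists of the lower ball, one column standing on it for each vertex of $G$, and tubes joining the tops of the columns along the edges of $G$. This is a regular neighborhood of $\Theta$, as claimed.

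\begin{figure}[h]
\centering
\begin{tikzpicture}
\foreach \s/\h in {0/0.25, 6/1.3}{
\begin{scope}[xshift=\s cm]
\coordinate (u) at (0,-1.7);
\coordinate (w) at (0,\h);
\coordinate (a) at (-1.4,-0.2);
\coordinate (b) at (1.4,-0.2);
\draw[line width=1.6pt] (u)--(w) (u)--(a) (u)--(b);
\draw[white,line width=5pt] (-0.3,-0.2)--(0.3,-0.2);
\draw (a)--(b) (w)--(a) (w)--(b);
\foreach \p in {u,w,a,b}{\fill (\p) circle (2.2pt);}
\node[below] at (u) {$u$};
\node[above] at (w) {$w$};
\end{scope}}
\draw[->] (2.3,-0.2)--(3.7,-0.2);
\end{tikzpicture}
\caption{Raising $w$ out of the plane of $G$, for the link $P_3$. The heavy edges form $\tau$.}
\label{fig:raise}
\end{figure}

Now slide $w$ up the $z$-axis to $(0,0,1)$, keeping its edges straight and leaving the rest of $\Theta$ fixed, as in Figure \ref{fig:raise}. No edges collide. The edge $uw$ stays on the $z$-axis, and the interiors of the other edges at $w$ rise into $z>0$ within distinct half-planes bounded by that axis. This motion of a polygonal graph extends to an ambient isotopy.

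At the end, the graph $\Theta\setminus\{u,w\}$ lies in the plane $z=0$, and each of its vertices is joined by one straight edge to $u=(0,0,-1)$ and by one to $w=(0,0,1)$. The only other edge is $uw$. So the reflection $z\mapsto -z$ preserves $\Theta$ and exchanges $\tau$ with $\tau'$. Restricting it to the exterior of a symmetric regular neighborhood, we obtain a homeomorphism of $H$ that permutes the annuli $A_e$ and takes those of $\tau$ to those of $\tau'$.

Its double is a homeomorphism of $E$ that commutes with $\iota$ and takes the knot circles of $\A$ to those of $\A'$. On the first homology of a cusp torus, $\iota$ fixes the slope of $R$ and negates the orthogonal slope. For either link, the meridian is the negated slope at a knot circle and the fixed slope at a crossing circle. The double therefore takes the meridians of $\A$ to those of $\A'$, and Lemma \ref{lem:extend} applies.
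\end{proof}

\section{The complement determines the link}\label{sec:proof}

It remains to show that the subgraph $\Gamma$ of Lemma \ref{lem:twotrees} accounts for the whole link.

\begin{prop}\label{prop:signature}
If $R=R'$ and $\tau\ne\tau'$, then $\tau,\tau'$ form a signature pair.
\end{prop}

\begin{proof}
Take $u$, $w$ and $\Gamma$ from Lemma \ref{lem:twotrees}, and work in the diagram of $\A$. Let $K$ be the knot circle $uw$. For each vertex $v$ of $\Gamma$, the knot circle $K_v=uv$ bounds a disk $\Delta_v\subset S$ that contains the region $v$ and no other knot circle. The edge $C_v=wv$ is a crossing circle, whose arc runs through $u$ from $K_v$ to a point $p_v\in K$. Its trace continues past $p_v$ to the point $q_v$ where $C_v$ punctures $w$. Any other crossing arc ending on $K_v$ either lies in $\Delta_v$, or lies in $u$ and represents an edge of $\Gamma$. In both cases it has both ends on circles $K_y$ with $y\in\Gamma$.

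Consider an edge of $\Gamma$ with distinct endpoints $v$ and $y$. It is also a crossing circle of $\A'$, and its crossing arc for $\A'$ runs through $w$ from the cusp $C_v$ to the cusp $C_y$. The crossing disk of $\A'$ containing this arc has all three of its ends at crossing circles of $\A$, so it is not a crossing disk of $\A$. By Lemma \ref{lem:disjoint}, it misses all of those disks. We thus obtain an arc in $S$ from $q_v$ to $q_y$ whose interior misses the shadow of $\A$.

Let $X\subset S$ be the union of these arcs, the disks $\Delta_v$, and all traces that meet the disks $\Delta_v$. Then $X$ meets the rest of the shadow only at the points $p_v$. Because $\Gamma$ is connected, so is the part of $X$ on each side of $K$: on the side of $u$ the disks are joined by traces, and on the side of $w$ the points $q_v$ are joined by the new arcs.

Let $\alpha$ be a component of $K\setminus X$, and let $U$ be the component of $S\setminus X$ containing it. Since $X$ is connected, $U$ is an open disk. Moreover $U\cap K=\alpha$. This is clear if $\Gamma$ has one vertex. Otherwise, joining the endpoints of $\alpha$ by an arc of $X$ on each side of $K$ gives a circle in $X$ that separates $\alpha$ from the rest of $K$. Consequently a thin regular neighborhood of $X$ has a boundary curve in $U$ that meets the shadow only twice, near the ends of $\alpha$. The circles $K_v$ lie on one side of this curve, and any trace meeting $\alpha$ would lie wholly on the other. By Lemma \ref{lem:prime}, no trace meets $\alpha$.

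So the only crossing arcs ending on $K$ are those of the $C_v$. Since $G$ is connected, $K$ and the $K_v$ are all the knot circles of $\A$. That is, $\tau$ is a star with center $u$. There is also no loop of $\Theta$ at $w$, because its crossing arc would have both ends on $K$. The conclusion of Lemma \ref{lem:twotrees} is symmetric in the two links, so the same argument shows that $\tau'$ is a star with center $w$ and that there is no loop at $u$. By Lemma \ref{lem:tree}(i), every edge at $u$ lies in $\tau$ and every edge at $w$ lies in $\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $R\ne R'$, then (i) or (ii) holds by Proposition \ref{prop:distinct}. If $R=R'$ and $\tau=\tau'$, then (i) holds. If $R=R'$ and $\tau\ne\tau'$, then (iii) holds by Proposition \ref{prop:signature}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An ambient isotopy between two links gives a homeomorphism between their complements. Conversely, suppose the complements of $\A$ and $\A'$ are homeomorphic. Identify them by an isometry and apply Theorem \ref{thm:three}. In case (i) the links are isotopic by Lemma \ref{lem:extend}, in case (ii) both are isotopic to $P_3$, and in case (iii) they are isotopic by Proposition \ref{prop:mirror}.
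\end{proof}

\end{document}
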